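\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp bounds for products and symmetric polynomials\\ under limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far can $\E\prod_iX_i$ be from $\prod_i\E X_i$ when the $X_i$ are $k$-wise independent, bounded by $1$, and have total variance $\sigma^2$? Gopalan and Yehudayoff bounded the difference by $O(\sigma)^{\Omega(k)}$, and Gopalan, Kane and Meka treated complex variables. We determine the worst case up to a factor polynomial in $k$, for every $k$ and $\sigma$, over both the real and the complex numbers. In particular, for even $k$ the error is at most $k^{O(1)}(e\sigma^2/2k)^{k/2}$, where both the exponent and the constant $e/2$ are optimal. It is also at most $k^{O(1)}e^{-(k-\sigma^2)/2}$, so there is a sharp threshold at $k=\sigma^2$.

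The upper bound rests on an inequality for products of quadratic factors. The same inequality controls all elementary symmetric polynomials of degree at least $r$ in complex variables by a single polynomial of degree $2r$. This gives tail bounds under $2r$-wise independence with no exponential loss.
\end{abstract}

\section{Introduction}

Many arguments in pseudorandomness replace independent random variables by $k$-wise independent ones, and then need the expectation of a product to remain almost unchanged. This can fail completely: if $k+1$ random signs are conditioned to have product $1$, any $k$ of them are still independent. Gopalan and Yehudayoff \cite{GY} showed that it cannot fail when the total variance is small. We determine the trade-off between variance, independence and error.

For $\F\in\{\R,\C\}$, let $\Delta_k(\sigma)=\Delta^\F_k(\sigma)$ be the supremum of
\[
\Big|\E\prod_{i=1}^nX_i-\prod_{i=1}^n\E X_i\Big|
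\]
over all $n$ and all $k$-wise independent $X_1,\dots,X_n\in\F$ with $|X_i|\le1$ and $\sum_i\E|X_i-\E X_i|^2\le\sigma^2$. The main theorem of \cite{GY} states that $\Delta^\R_k(\sigma)\le(c_1\sigma)^{c_2k}$ for some constants $c_1>1>c_2>0$. Gopalan, Kane and Meka \cite{GKM} proved that $\Delta^\C_k(\sigma)\le e^{O(k)}(\sigma^2/\sqrt k)^{\Omega(k)}$, and Lee and Viola \cite{LV} extended their estimate to almost $k$-wise independence. These bounds specify the exponent only up to a constant factor.

To state the answer, for $\rho\ge\sqrt e$ write $s=1/\rho$ and $\gamma=\sqrt{1-s^2}$. Set
\[
\Lambda_0(\rho)=\frac{\rho^2}{2e},\qquad
\Lambda_1(\rho)=\begin{cases}\dfrac{\rho^2}{4(1+s)}&\text{if }\F=\R,\\[3mm]
\dfrac{\rho^2\gamma^2}{2(1+\gamma)}&\text{if }\F=\C,\end{cases}
\qquad \Lambda=\max\{\Lambda_0,\Lambda_1\},
\]
and define
\[
\cE_k(\sigma)=\min_{\rho\ge\sqrt e}\ \rho^{-k}e^{\sigma^2\Lambda(\rho)} .
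\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for $\F\in\{\R,\C\}$, every even $k\ge2$ and every $0<\sigma^2\le k$,
\[
k^{-C}\,\cE_k(\sigma)\ \le\ \Delta_{k+1}(\sigma)\ \le\ \Delta_k(\sigma)\ \le\ k^{C}\,\cE_k(\sigma).
\]
If $\sigma^2\ge k$, then $\Delta_{k+1}(\sigma)\ge1/4$.
\end{theorem}

Two choices of $\rho$ give bounds that are easier to use (see Fact~\ref{fact:E}).

\begin{corollary}\label{cor:main}
Let $k\ge2$ be even, and let $X_1,\dots,X_n$ be $k$-wise independent variables in the complex unit disc with total variance $\sigma^2$. Then
\[
\Big|\E\prod_iX_i-\prod_i\E X_i\Big|\le k^C\min\Big\{\Big(\frac{e\sigma^2}{2k}\Big)^{k/2},\ e^{-(k-\sigma^2)/2}\Big\}.
\]
\end{corollary}

Real variables attain the first bound up to $k^{O(1)}$ when $\sigma^2\le1/k$, and up to $e^{o(k)}$ when $\sigma^2=o(k)$. So neither the exponent nor the constant $e/2$ can be improved. The second bound shows that, for large $\sigma$, the error drops from a constant to $o(1)$ between $k=\sigma^2$ and $k=\sigma^2+O(\log\sigma)$. Since $\cE_{k+2}\le\cE_k/e$, Theorem~\ref{thm:main} determines the independence $k$ needed for any error below $1/4$ up to an additive $O(\log k)$.

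The two branches of $\Lambda$ come from two kinds of worst case. The branch $\Lambda_0$ is the parity example above, scaled down. It gives $\cE_k(\sigma)=(\sigma^2/k)^{k/2}$ for $\sigma^2\le k\le2.85\sigma^2$ over $\R$, and for $\sigma^2\le k\le1.11\sigma^2$ over $\C$. The branch $\Lambda_1$ comes from variables that differ from $1$ only rarely. We do not determine the best polynomial factor in Theorem~\ref{thm:main}.

\subsection{An inequality for symmetric polynomials in complex variables}

For $z\in\C^n$ write $z_A=\prod_{i\in A}z_i$ and $S_\ell(z)=\sum_{|A|=\ell}z_A$. The argument of \cite{GY} uses the principle that, for real $z$, two consecutive small values $S_r,S_{r+1}$ force all later ones to be small. The case $r=1$ is from \cite{GMRTV}. The principle was developed further in \cite{MRT,DHH}, and Tao \cite{Tao} proved a form that is optimal up to $e^{O(\ell)}$. It is false over $\C$, where $S_1,\dots,S_n$ can take arbitrary values. As a substitute we use
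\[
Q_r(z)=\sum_{|A|=|B|=r}\frac{z_A\overline{z_B}}{1+|A\setminus B|},
\]
which for real $z$ is the classical Tur\'an expression $S_r^2-S_{r-1}S_{r+1}$.

\begin{theorem}\label{thm:sym}
There is an absolute constant $C$ such that $|S_\ell(z)|^{2r/\ell}\le(2r)^CQ_r(z)$ for all $z\in\C^n$ and $1\le r\le\ell$.
\end{theorem}

The expectation of $Q_r$ is determined by $2r$-wise independence, so we obtain a tail bound.

\begin{theorem}\label{thm:tail}
Let $Z_1,\dots,Z_n$ be $2r$-wise independent complex variables with mean zero and total variance $\sigma^2$. Then
\[
\E\max_{\ell\ge r}|S_\ell(Z)|^{2r/\ell}\le(2r)^C\frac{\sigma^{2r}}{r!}.
\]
Consequently, for $0<\theta\le1/2$,
\[
\Pr\Big[\sum_{\ell\ge r}|S_\ell(Z)|\ge2\theta^r\Big]\le(2r)^C\frac{(\sigma/\theta)^{2r}}{r!}.
\]
\end{theorem}

The corresponding bound in \cite{GY} is $2(6e\sigma/\theta)^{2r}$, and it requires real, $(2r+2)$-wise independent variables. Under those hypotheses Tao's inequality recovers the factor $1/r!$, but loses $e^{O(r)}$.

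\subsection{From the inequality to expectations of products}

The works \cite{GMRTV,GY} expand $\prod_i(\mu_i+w(X_i-\mu_i))$ in powers of $w$, where $\mu_i=\E X_i$, and truncate the series. We also truncate a series, but each factor is a square plus a linear term:
\begin{equation}\label{eq:phi}
\phi(w)=\big(\E Y+w(Y-\E Y)\big)^2+w(X-Y^2).
\end{equation}
Here $Y$ is a function of $X$ that we are free to choose. The value $\phi(0)$ is deterministic, and $\phi(1)=X$. On the circle $|w|=\rho$, the expectation of $|\phi|$ is at most
\begin{equation}\label{eq:M}
M(Y)=|\E Y|^2+\rho^2\Var[Y]+\rho\,\E|X-Y^2| .
\end{equation}
Under full independence, Cauchy's estimate therefore bounds the mean truncation error by $O(\rho^{-k}\prod_iM(Y_i))$. Our inequality transfers essentially this bound to $k$-wise independence. We then choose $Y$ so that $M(Y)\le e^{\Lambda(\rho)\Var[X]}$.

\subsection{Related work}

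Controlling an approximation error by a low-degree majorant is the sandwiching method of \cite{Baz,BGP}. The shape of \eqref{eq:phi}, and the dual construction in Section~\ref{sec:lower}, are suggested by classical extremal problems in the Hardy space $H^1$ \cite{Dur}. Evaluating $\prod_i(1+wz_i)$ at complex points is central to \cite{Tao}, and to the bounds of Han and Niles-Weed \cite{HN} for complex vectors with sum zero. In Section~\ref{sec:ineq} we extend a product of squared moduli to a log-concave function, much as in \cite{AGOS}. Our lower bound for very small $\sigma$ uses the linear programming approach to discrete moment problems \cite{Pre,BGP,PYY}.

\paragraph{Organization:} Section~\ref{sec:ineq} proves the inequalities and Section~\ref{sec:tail} the tail bound. The upper bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. All implied constants are absolute. Since $k\ge2$, a factor $k^{O(1)}$ absorbs constants.

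\section{Inequalities for products of quadratics}\label{sec:ineq}

A \emph{form} is a function
\[
h(\xi,R)=\alpha+2\re(\beta\xi)+cR+dR^2,\qquad \alpha>0,\quad c\ge0,\quad |\beta|^2\le\alpha d,
\]
of $\xi\in\C$ and $R\ge|\xi|$. Forms are nonnegative on this domain. Let $H=\prod_{i=1}^nh_i$ be a product of forms, and put $H^*(R)=\max_{|\xi|\le R}H(\xi,R)$. The average of $H(\cdot,R)$ over the disc $|\xi|\le R$ is a polynomial $\sum_jq_jR^j$, and we will see that $q_j\ge0$. Given $k\ge2$, let
\[
L(R)=\sum_{j\le k-2}q_jR^j,\qquad T(R)=q_{k-1}R^{k-1}+q_kR^k .
\]
The next theorem says that two small consecutive terms control the whole product.

\begin{theorem}\label{thm:gap}
There is an absolute constant $C_0$ such that the following holds with $\eta=k^{-C_0}$. If $T(R)\le\eta L(R)$, then $H^*(R)\le11k^3L(R)$.
\end{theorem}

We use a standard fact, which follows by expanding in Legendre polynomials.

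\begin{fact}\label{fact:nik}
A polynomial of degree at most $m$ that is nonnegative on an interval is bounded there by $(m+1)^2$ times its average.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By scaling, assume that all $\alpha_i=1$ and that the hypothesis is $T(1)\le\eta L(1)$. Put $\lambda=1+1/k$. A superscript $i$ means that the $i$th factor is omitted, and quantities with negative subscripts are zero. We will define a ratio $\chi$ of a truncation of $H$ to $H$ itself, and show that it stays close to $1$ along a path on which $H$ is large.

\paragraph{Step 1: sums of squares.}
Write $h_i=|1+\beta_i\xi|^2+g_i+c_iR$, where $g_i=d_iR^2-|\beta_i\xi|^2\ge0$. Define
\[
D_j(\xi,R)=\sum_{A,B,\ell}\ \prod_{i\in A}c_iR\ \prod_{i\in B}g_i\ \big|S_\ell\big((\beta_i)_{i\notin A\cup B}\big)\,\xi^\ell\big|^2,
\]
where the sum is over disjoint $A,B\subseteq[n]$ and $\ell\ge0$ with $|A|+2|B|+2\ell=j$. By Parseval's identity, $\sum_jD_j$ is the average of $H$ over the argument of $\xi$. By homogeneity, the disc average of $D_j$ is $q_jR^j$. Hence $q_j\ge0$ and $H^*\ge L$. As $D_j$ has degree at most $j/2$ in $|\xi|^2$, Fact~\ref{fact:nik} gives the first of the following bounds for $j\le k$. The other two follow from the definition.
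\begin{equation}\label{eq:D}
D_j\le k^2q_jR^j,\qquad \sum_ic_iR\,D^i_{j-1}\le kD_j,\qquad\sum_ig_iD^i_{j-2}\le kD_j .
\end{equation}

Let $\Gamma_j(\xi')$ be the coefficient of $y^j$ in
\[
\prod_i\big(1+\overline{\beta_i\xi}+yc_iR+y^2(\beta_i\xi'+d_iR^2)\big),
\]
and write $\Gamma_j=\Gamma_j(\xi)$. The $i$th factor equals
\[
(1+y^2\beta_i\xi')(1+\overline{\beta_i\xi})+y^2\tilde g_i+yc_iR,\qquad \tilde g_i=d_iR^2-|\beta_i|^2\xi'\bar\xi .
\]
When $\xi'=\xi$ we have $\tilde g_i=g_i$. Expanding over $A,B$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
|\Gamma_j|^2\le D_jH,\qquad |\Gamma^i_j|^2\le D^i_jH^i .
\end{equation}

Now suppose that $|\xi|\le R/\lambda$ and $|\xi'-\xi|\le R/(4k^2)$. Both points have modulus at most $R(1-\frac1{2k})$, so
\begin{equation}\label{eq:g}
g_i(\xi),\ g_i(\xi')\ge d_iR^2/(2k).
\end{equation}
Therefore
\[
|\tilde g_i|^2=g_i(\xi)g_i(\xi')+d_iR^2|\beta_i|^2|\xi-\xi'|^2\le\big(1+\tfrac1{4k^2}\big)g_i(\xi)g_i(\xi').
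\]
For $j\le k$ only sets with $|B|\le k/2$ occur, so the same argument gives $|\Gamma_j(\xi')|^2\le4D_j(\xi',R)H(\xi,R)$. Cauchy's estimate for the derivative in $\xi'$, together with \eqref{eq:D}, yields
\begin{equation}\label{eq:der}
R\,\Big|\sum_i\beta_i\Gamma^i_{j-2}\Big|\le8k^3\sqrt{q_jR^jH}\qquad(j\le k,\ |\xi|\le R/\lambda).
\end{equation}

\paragraph{Step 2: the path.}
Put $b_i=c_iR+d_iR^2$ and $W(R)=\sum_ib_i/(1+b_i)$. Let $R_0$ be the largest $R\in(0,1]$ with $W(R)\le22k^4$. For $m\ge0$ let $R_m=\lambda^{-m}R_0$, and let $\xi_m$ attain $H^*(R_m)$. Join the point $(\xi_{m+1},\lambda R_{m+1})$ to the point $(\xi_m,\lambda R_m)$ by a segment that is linear in the coordinates $(\xi,R^2)$, parametrized by $[0,1]$. On this segment,
\[
|\xi|\le R/\lambda,\qquad R_m\le R\le\lambda R_m,\qquad|\dot\xi|\le2R,\qquad|\dot R|\le R,\qquad W(R)=O(k^4).
\]
Each $h_i$ is concave in $(\xi,R^2)$, so $\log H$ is concave too. Also, $H$ is nondecreasing in $R$. Thus $H\ge L(R_{m+1})$ on the whole segment. The hypothesis gives $T(R')\le\eta R'L(R')$ for all $R'\le1$. So, on the segment,
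\begin{equation}\label{eq:path}
T(R)\le e^2T(R_{m+1})\le e^2\eta\lambda^{-m}H .
\end{equation}

\paragraph{Step 3: the variation along the path.}
Let $\chi=H^{-1}\sum_{j\le k-2}\Gamma_j$. Put $a_{i1}=b_{i1}=c_iR$, $b_{i2}=d_iR^2$ and $a_{i2}=\beta_i\xi+b_{i2}$. Then $\chi$ is the sum of the coefficients of $y^0,\dots,y^{k-2}$ in
\[
\prod_i\Big(1+(y-1)\frac{a_{i1}}{h_i}+(y^2-1)\frac{a_{i2}}{h_i}\Big).
\]
When we differentiate, this sum telescopes:
\begin{equation}\label{eq:chi}
-H\dot\chi=\sum_{(l,j)}\sum_i\Big(\dot a_{il}-a_{il}\frac{\dot h_i}{h_i}\Big)\Gamma^i_{j-l},
\qquad (l,j)\in\{(1,k-1),(2,k-1),(2,k)\}.
\end{equation}
On the path $h_i\ge(1+b_i)/(k+1)$ and $|\dot h_i|\le4\sqrt{b_i}+2b_i$. Hence $|\dot h_i/h_i|=O(k)\min\{1,\sqrt{b_i}\}$. Also $|a_{i2}|\le\sqrt{b_{i2}}+b_{i2}$. So the bracket in \eqref{eq:chi} can be written as $\epsilon_{i1}$ for $l=1$ and as $\beta_i\dot\xi+\epsilon_{i2}$ for $l=2$, where $|\epsilon_{il}|=O(k)\sqrt{b_{il}b_i}$.

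By \eqref{eq:der}, the terms $\beta_i\dot\xi$ contribute $O(k^3)\sqrt{TH}$. For the other terms, \eqref{eq:D}, \eqref{eq:CS} and \eqref{eq:g} give
\[
\sum_i|\epsilon_{il}\Gamma^i_{j-l}|\le O(k)\Big(\sum_ib_{il}D^i_{j-l}\Big)^{1/2}\Big(H\sum_i\frac{b_i}{h_i}\Big)^{1/2}
\le O(k)\sqrt{2k^4T}\sqrt{(k+1)WH}.
\]
By \eqref{eq:path}, $|\dot\chi|\le k^{O(1)}\sqrt{\eta\lambda^{-m}}$ on the $m$th segment. The total variation of $\chi$ along all the segments is therefore at most $k^{O(1)}\sqrt\eta$. This is at most $1/2$ if $C_0$ is large enough.

\paragraph{Step 4: the endpoint.}
As $(\xi,R)\to0$ we have $\chi\to1$. So $|\chi|\ge1/2$ at $(\xi_0,\lambda R_0)$. At that point, \eqref{eq:CS} and \eqref{eq:D} give $H/2\le\sqrt{k^3L(\lambda R_0)H}$, and hence
\[
H(\xi_0,\lambda R_0)\le4ek^3L(R_0)\le11k^3L(R_0).
\]
On the other hand, evaluate $b_i$ at $R_0$. Then $h_i(\xi_0,R_0)\le2(1+b_i)$, and replacing $R_0$ by $\lambda R_0$ increases $h_i$ by at least $b_i/k$. Thus
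\[
H(\xi_0,\lambda R_0)\ge H^*(R_0)\Big(1+\frac{W(R_0)}{2k}\Big).
\]
Since $H^*\ge L$, the two displays force $W(R_0)<22k^4$. So $R_0=1$, and $H^*(1)\le11k^3L(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Take $k=2r$ and $h_i=1+2\re(z_i\xi)+|z_i|^2R^2$. Then
\[
H=\sum_{A,B}z_A\overline{z_B}\,\xi^{|A\setminus B|}\,\bar\xi^{|B\setminus A|}R^{2|A\cap B|},
\]
so $q_{k-1}=0$ and $q_k=Q_r(z)$. On the circle $|\xi|=R$ we have $H=|\sum_\ell S_\ell\xi^\ell|^2$. Hence $|S_\ell|^2R^{2\ell}\le H^*(R)$ for every $\ell$.

If $Q_r=0$, Theorem~\ref{thm:gap} applies for all $R$. Letting $R\to\infty$ gives $S_\ell=0$ for $\ell\ge r$. Otherwise choose $R>0$ with $T(R)=\eta L(R)$, and put $G^2=11k^3Q_r/\eta$. Then $|S_\ell|\le GR^{r-\ell}$ for all $\ell$. The case $\ell=0$ gives $1/R\le G^{1/r}$, and so $|S_\ell|\le G^{\ell/r}$ for $\ell\ge r$.
\end{proof}

\section{Tail bounds for symmetric polynomials}\label{sec:tail}

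\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By $2r$-wise independence, the terms of $Q_r(Z)$ with $A\ne B$ have mean zero. Hence
\[
\E Q_r(Z)=S_r(\E|Z_1|^2,\dots,\E|Z_n|^2)\le\sigma^{2r}/r!,
\]
and Theorem~\ref{thm:sym} gives the first bound. If $\sum_{\ell\ge r}|S_\ell|\ge2\theta^r$, then $|S_\ell|\ge\theta^\ell$ for some $\ell\ge r$. Markov's inequality now gives the second bound.
\end{proof}

The first bound is tight up to the polynomial factor. For equal variances, $\E|S_r(Z)|^2$ alone tends to $\sigma^{2r}/r!$ as $n\to\infty$.

\section{Fooling products of bounded variables}\label{sec:upper}

We first record some properties of $\cE_k$.

\begin{fact}\label{fact:E}
Let $0<\sigma^2\le k$. Any minimizing $\rho$ in the definition of $\cE_k(\sigma)$ satisfies $\rho^2\sigma^2\le ek$. Moreover, $\cE_k(\sigma)\le e^{-(k-\sigma^2)/2}$ and
\[
e^{-\sigma\sqrt k}\Big(\frac{e\sigma^2}{2k}\Big)^{k/2}\le\cE_k(\sigma)\le\Big(\frac{e\sigma^2}{2k}\Big)^{k/2}.
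\]
\end{fact}

\begin{proof}
Both functions $\Lambda_j/\rho^2$ are nondecreasing, so $\rho\Lambda'\ge2\Lambda\ge\rho^2/e$ for one-sided derivatives. This gives the first statement. The second follows from $\Lambda_1(\sqrt e)<\Lambda_0(\sqrt e)=1/2$. For the last, note that $(\rho^2-\rho)/4\le\Lambda\le\rho^2/4$, and that $\rho^{-k}e^{\rho^2\sigma^2/4}$ has minimum $(e\sigma^2/2k)^{k/2}$, at $\rho^2=2k/\sigma^2$. If $2k/\sigma^2<e$, this minimum exceeds $1\ge\cE_k$.
\end{proof}

\subsection{Truncation under limited independence}

\begin{lemma}\label{lem:transfer}
Let $k\ge2$ be even, $\rho\ge\sqrt e$ and $K\ge1$, and let $X_1,\dots,X_n$ be $k$-wise independent with $|X_i|\le1$. For each $i$, let $\phi_i(w)$ be a polynomial and $h_i$ a form, whose coefficients are bounded functions of $X_i$. Put $m_i=\rho\,\E c_i+\rho^2\E d_i$. Assume that
\begin{enumerate}
\item $\phi_i(0)$ and $\alpha_i\in(0,1]$ are deterministic, and $\phi_i(1)=X_i$;
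\item $|\phi_i(w)|\le h_i(w,|w|)$ for all $w\in\C$;
\item $\E\beta_i=0$ and $m_i\le K\alpha_i$.
\end{enumerate}
Then, with $\Pi=\prod_i\max\{1,\alpha_i+m_i\}$,
\[
\Big|\E\prod_iX_i-\prod_i\E X_i\Big|\le k^{O(1)}K\rho^{-k}\,\Pi\cdot\min\Big\{\rho,\ 1+\rho^2\sum_i\frac{\E c_i}{\alpha_i}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $f=\prod_iX_i$. Write $\prod_i\phi_i(w)=\sum_jF_jw^j$, and let $P=\sum_{j<k}F_j$. For $t\in[0,1]$ define the forms
\[
h_i^{(t)}=\frac{\alpha_i+t(h_i-\alpha_i)}{\alpha_i+t(1-\alpha_i)},
\]
and mark the associated quantities by $(t)$. Each $h^{(t)}_i$ is a convex combination of $1$ and $h_i$, so $h^{(t)}_i(1,1)\ge|X_i|$.

\begin{claim}
Pointwise, $|f-P|\le k^{O(1)}\big(\rho^{-k}L(\rho)+\sup_tT^{(t)}(1)\big)$.
\end{claim}

\begin{proof}
For every $R>0$, both $|F_j|$ and $q_j$ are at most $H^*(R)R^{-j}$. If $T(\rho)\le\eta L(\rho)$, apply Theorem~\ref{thm:gap} at $\rho$ and sum over $j\ge k$.

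Otherwise there is $R\in(0,\rho)$ with $T(R)=\eta L(R)$, and Theorem~\ref{thm:gap} gives $H^*(R)\le k^{O(1)}T(R)$. If $R\ge1+1/k$, summing over $j\ge k$ gives $|f-P|\le k^{O(1)}T(1)$.

Suppose then that $R<1+1/k$. For $j<k$ we have $T(R)R^{-j}\le eT(1)$, so both $|P|$ and $L(1)$ are at most $k^{O(1)}T(1)$. It remains to bound $|f|$. If $T(1)\le\eta L(1)$, then $|f|\le H(1,1)\le11k^3L(1)$. If not, then since $T^{(0)}=0$ and $L^{(0)}=1$, some $t$ satisfies $T^{(t)}(1)=\eta L^{(t)}(1)$. For this $t$, Theorem~\ref{thm:gap} gives $|f|\le H^{(t)}(1,1)\le k^{O(1)}T^{(t)}(1)$.
\end{proof}

Next we replace the supremum by an integral. Let $j\in\{k-1,k\}$. We can write
\[
q^{(t)}_j=\frac{t\,p_j(t)}{\prod_i(\alpha_i+t(1-\alpha_i))},
\]
where $p_j$ is a polynomial of degree less than $k$ that is nonnegative on $[0,1]$. The denominator is nondecreasing in $t$. Applying Fact~\ref{fact:nik} to $p_j$ on $[0,t]$ therefore gives
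\begin{equation}\label{eq:sup}
\sup_tq^{(t)}_j\le k^2\int_0^1q^{(t)}_j\,\frac{dt}t .
\end{equation}

The coefficients $F_j$ and $q^{(t)}_j$ are sums of products of functions of at most $j$ distinct variables. For $j\le k$, their expectations are thus the same as under full independence. Since $\E\beta_i=0$, we get $\E L(\rho)\le\Pi$ and
\begin{equation}\label{eq:Eq}
\rho^j\,\E q^{(t)}_j=\prod_i\frac{\alpha_i+tm_i}{\alpha_i+t(1-\alpha_i)}\cdot\Pr\Big[\sum_iJ_i=j\Big]\le\Pi\cdot\Pr\Big[\sum_iJ_i=j\Big].
\end{equation}
Here the $J_i\in\{0,1,2\}$ are independent, with probabilities proportional to $\alpha_i$, $t\rho\E c_i$ and $t\rho^2\E d_i$.

Let $N$ count the nonzero $J_i$, and let $\pi_i=\Pr[J_i\ne0]$. Then $t\pi_i'=\pi_i(1-\pi_i)\ge\pi_i/(K+1)$. So for $\ell\ge1$,
\[
t\frac{d}{dt}\Pr[N\ge\ell]=\sum_it\pi_i'\Pr[N^i=\ell-1]\ge\frac{\ell}{K+1}\Pr[N=\ell].
\]
The event $\sum_iJ_i=j$ implies $1\le N\le k$. Hence
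\[
\int_0^1\Pr\Big[\sum_iJ_i=j\Big]\frac{dt}t\le k(K+1).
\]
For the odd value $j=k-1$ the event also implies that some $J_i=1$, so in that case the integral is also at most $\rho\sum_i\E c_i/\alpha_i$.

Together with the claim, \eqref{eq:sup} and \eqref{eq:Eq}, this bounds $\E|f-P|$ by the right side of the lemma. The same bound holds when the $X_i$ are fully independent, and $\E P$ is the same in both cases.
\end{proof}

\subsection{Choosing the factors}

Put $J(u)=1-u+u\ln u$. The tangent line of slope $u$ to the exponential gives
\begin{equation}\label{eq:tangent}
1-J(u)+ux\le e^x\qquad(u>0,\ x\in\R).
\end{equation}

\begin{lemma}\label{lem:one}
Let $\rho\ge\sqrt e$, and let $X\in\F$ have $|X|\le1$, mean $\mu$ and variance $v$. There is a complex-valued function $Y$ of $X$ with $|Y|\le2$ and $|\E Y|\le1$ such that
\[
M(Y)\le e^{\Lambda(\rho)v}.
\]
In addition, $M(Y)\le\frac{\sqrt e}2(1+\rho^2v/e)$ if $|\mu|\le1/2$, and $|\E Y|\ge1/4$ if $|\mu|>1/2$.
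\end{lemma}

\begin{proof}
Multiplying $X$ by a unit scalar and $Y$ by its square root, assume that $\mu\ge0$. Note that $s<0.607$ and $\gamma>0.795$.

\paragraph{A general construction.}
Let $p\in[0,1]$, $a=p/\gamma$ and $\lambda\ge(1+p)^2/(1+\gamma)$. We construct $Y$ with $|Y|\le1$, $|Y-a|\le sa$ and
\begin{equation}\label{eq:gen}
M(Y)\le\frac\lambda2+\frac{\rho^2\big(v+(\mu-p^2)^2\big)}{2\lambda}.
\end{equation}
Let $N(y)=|y|^2+(\rho^2-1)|y-a|^2$, so that $M(Y)\le\E[N(Y)+\rho|X-Y^2|]$. It suffices to find, for each $x$ in the unit disc, a point $y=a(1+s\omega)$ with $|\omega|\le1$, $|y|\le1$ and
\begin{equation}\label{eq:point}
N(y)+\rho|x-y^2|\le\frac\lambda2+\frac{\rho^2|x-p^2|^2}{2\lambda}.
\end{equation}
For $p=0$ take $y=0$. For $p>0$, put $D=\rho|y^2-p^2|$. Then
\[
N=a^2(1+2s\re\omega+|\omega|^2),\qquad D=a^2|s+2\omega+s\omega^2|.
\]
Expanding gives
\[
N^2-D^2=\gamma^2a^4(1-|\omega|^2)^2,\qquad N+\sqrt{N^2-D^2}=\frac{|y+p|^2}{1+\gamma}.
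\]
Let $\Omega=\{y^2:|y-a|\le sa\}$. This set contains $p^2$, because $1-\gamma\le s$.

If $x\in\Omega$, take $y^2=x$. Then $\lambda\ge N+\sqrt{N^2-D^2}$, which implies $2\lambda N\le\lambda^2+D^2$. This is \eqref{eq:point}. If $x\notin\Omega$, let $y^2$ be the point of $\Omega$ on the segment $[p^2,x]$ that is closest to $x$. It is a boundary point, so $|\omega|=1$ and $N=D$. The left side of \eqref{eq:point} is then $\rho|x-p^2|$, and the AM--GM inequality applies. This proves \eqref{eq:gen}.

\paragraph{Case 1: $\mu\le1/2$.}
Take $p=\sqrt\mu$ and $\lambda=\sqrt e$. This is allowed, since $(1+p)^2<2.92<\sqrt e(1+\gamma)$. By \eqref{eq:gen} and \eqref{eq:tangent},
\[
M(Y)\le\sqrt e\,(\tfrac12+\Lambda_0v)\le e^{\Lambda_0v}.
\]

\paragraph{Case 2: $\mu>1/2$ and $\F=\C$.}
Write $v=2\delta-\delta^2$ with $\delta\in[0,1]$. Since $v\le1-\mu^2$, we have $\mu\le1-\delta$ and $\delta<1/2$. Put
\[
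p_1=\gamma-\frac{\gamma\delta}{(1+\gamma)^2}\ge0.67,\qquad\lambda=\frac{(1+p_1)^2}{1+\gamma},\qquad p=\min\{p_1,\sqrt\mu\}.
\]
Then $|\E Y|\ge(1-s)p\ge1/4$, and
\[
v+(\mu-p^2)^2\le v+(1-\delta-p_1^2)^2=(1-p_1^2)^2+2\delta p_1^2 .
\]
So \eqref{eq:gen} gives
\[
M(Y)\le1+\rho^2\Big((\gamma-p_1)^2+(1+\gamma)\delta\frac{p_1^2}{(1+p_1)^2}\Big).
\]
The function $p^2/(1+p)^2$ is concave for $p\ge1/2$. Bounding it by its tangent at $\gamma$ yields
\[
M(Y)\le1+\Lambda_1(2\delta-\zeta\delta^2),\qquad\text{where }\zeta=2/(1+\gamma)^3 .
\]
Since $\Lambda\ge1/2$, the cubic Taylor polynomial gives
\[
e^{\Lambda v}\ge1+\Lambda v+\Lambda^2\delta^2\cdot\frac{(2-\delta)^2}{2}\Big(1+\frac{\delta(2-\delta)}6\Big)\ge1+\Lambda v+\frac{81}{64}\Lambda^2\delta^2 .
\]
The last step holds because the factor multiplying $\Lambda^2\delta^2$ decreases on $[0,1/2]$. Using $2\delta\ge4\delta^2$ and $\zeta\le1$, we obtain
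\[
e^{\Lambda v}-M(Y)\ge\Lambda\delta^2\Big(\zeta+3\Big(1-\frac{\Lambda_1}\Lambda\Big)+\frac{81}{64}\Lambda-1\Big).
\]
Now $\zeta$ decreases with $\gamma$, while $\Lambda$ and $\Lambda_1/\Lambda_0=e\gamma^2/(1+\gamma)$ increase. Evaluating at the endpoints gives the following lower bounds.
\[
\begin{array}{c|ccc}
&\zeta&1-\Lambda_1/\Lambda&\Lambda\\\hline
\gamma\le0.81&0.337&0.014&0.5\\
0.81\le\gamma\le0.83&0.326&0&0.534\\
0.83\le\gamma&0.25&0&0.6
\end{array}
\]
In each row the bracket above is positive.

\paragraph{Case 3: $\mu>1/2$ and $\F=\R$.}
Put $\delta=1-\mu$. We take $Y=y(X)$, where $y$ is affine with slope $\tau=\theta/(2(1+s))$ and satisfies $y(x)^2\ge x$ on $[-1,1]$. Then
\[
M(Y)=A+\theta^2\Lambda_1v,\qquad A=(\rho+1)y(\mu)^2-\rho\mu .
\]
By \eqref{eq:tangent}, it suffices to find $u\ge\theta^2\Lambda_1/\Lambda$ with $J(u)\le1-A$. As $J\ge0$, this also gives $\mu\le(\E Y)^2\le A\le1$.

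Suppose first that $0.4\delta\le s$. Take $\theta=1+0.4\delta$ and $y(x)=1-\tau(1-x)$. Here $\tau\le1/2$, so $y(x)\ge(1+x)/2$ and $y(x)^2\ge x$. We compute
\[
1-A=\rho\delta^2\Big(0.4-\frac{\theta^2}{4(1+s)}\Big)\ge\delta^2\Big(\frac{0.04}s+\frac{0.36}{1+s}\Big).
\]
For $0\le x\le0.2$ we have $J((1+x)^2)\le2x^2+\frac23x^3\le2.134x^2$.
\begin{itemize}
\item If $s\le0.4$, take $u=\theta^2$. Then $J(u)\le0.342\delta^2$ and $1-A\ge0.357\delta^2$.
\item If $s>0.4$, then $\Lambda_1/\Lambda\le e/2.8\le0.9853^2$, so we may take $u=(1+0.365\delta)^2$. Then $J(u)\le0.285\delta^2$ and $1-A\ge0.289\delta^2$.
\end{itemize}

Now suppose that $s<0.4\delta$. Take $\theta=\mu^{-1/2}$, $u=1/\mu$ and $y(x)=\tau x+1/(4\tau)$. Then $y(x)^2-x$ is a square, and $|Y|\le2$ because $0.4\le\tau\le0.71$. As $s<0.2$ and $\delta<1/2$,
\[
A=\mu\Big(1+\frac{s(2+s)^2}{4(1+s)}\Big)\le(1-\delta)(1+0.404\delta)\le1-1.596\delta^2 .
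\]
Finally, $J(u)=(\delta^2/2+\delta^3/3+\cdots)/(1-\delta)$, so $J(u)/\delta^2$ increases with $\delta$. Hence $J(u)\le4J(2)\delta^2\le1.55\delta^2$.
\end{proof}

\subsection{Completing the upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $X_i$ have mean $\mu_i$ and variance $v_i$. Given $Y_i$, define $\phi_i$ by \eqref{eq:phi}, and take the form with
\[
\alpha_i\ge|\E Y_i|^2,\quad\beta_i=\overline{\E Y_i}\,(Y_i-\E Y_i),\quad c_i=|X_i-Y_i^2|,\quad d_i=|Y_i-\E Y_i|^2 .
\]
This form dominates $|\phi_i|$. It has $\E\beta_i=0$ and $|\E Y_i|^2+m_i=M(Y_i)$.

\paragraph{Case 1: $\sigma^2\ge1/k$.}
Let $\rho$ attain $\cE_k(\sigma)$. By Fact~\ref{fact:E}, $\rho^2\sigma^2\le ek$, and so $\rho=O(k)$. Take $Y_i$ from Lemma~\ref{lem:one} and $\alpha_i=\max\{|\E Y_i|^2,\frac1{20k}\}$. Then $m_i=O(\rho^2)$, so we can take $K=k^{O(1)}$.

We have $\alpha_i>|\E Y_i|^2$ only if $|\mu_i|\le1/2$. If such an index has $\rho^2v_i\le1/4$, then $M(Y_i)\le0.91$ and $\alpha_i+m_i\le1$. At most $4ek$ indices have $\rho^2v_i>1/4$. Hence
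\[
\Pi\le\Big(1+\frac1{20k}\Big)^{4ek}e^{\Lambda(\rho)\sigma^2},
\]
and Lemma~\ref{lem:transfer} bounds the error by $k^{O(1)}\cE_k(\sigma)$.

\paragraph{Case 2: $\sigma^2<1/k$.}
Here $\rho$ can be very large, so we keep the $c_i$ small and use the second term of the minimum in Lemma~\ref{lem:transfer}. Take $\rho^2=2k/\sigma^2$, and write $Z_i=X_i-\mu_i$ and $x_i=\rho^2v_i/4$.

If $|\mu_i|\ge0.46$, take $Y_i=\sqrt{\mu_i}+Z_i/(2\sqrt{\mu_i})$ and $\alpha_i=|\mu_i|$. Then $\E c_i=v_i/(4\alpha_i)\le v_i$ and $\rho^2\E d_i=x_i/\alpha_i$. By concavity, $1+\ln\alpha-\alpha^2\ge0$ on $[0.46,1]$. This says that $\alpha_i\le1-J(1/\alpha_i)$, so \eqref{eq:tangent} gives $\alpha_i+m_i\le e^{x_i}+\rho v_i$.

If $|\mu_i|<0.46$, use instead
\[
\phi_i=\mu_i+wZ_i,\qquad h_i=\tfrac12\big(1+|\mu_i|^2+2\re(\bar\mu_iZ_i\xi)+|Z_i|^2R^2\big).
\]
Then $h_i(w,|w|)=(1+|\phi_i(w)|^2)/2\ge|\phi_i(w)|$. Also $c_i=0$, and $\alpha_i+m_i\le0.61+2x_i\le e^{x_i}$ by \eqref{eq:tangent}.

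Thus $K=O(k)$ and $\rho^2\sum_i\E c_i/\alpha_i=O(k)$. Moreover, $\Pi\le e^{k/2+\rho\sigma^2}=O(e^{k/2})$. Lemma~\ref{lem:transfer} bounds the error by $k^{O(1)}(e\sigma^2/2k)^{k/2}$, which is $k^{O(1)}\cE_k(\sigma)$ by Fact~\ref{fact:E}.
\end{proof}

Corollary~\ref{cor:main} follows by Fact~\ref{fact:E} when $\sigma^2\le k$, and is trivial otherwise.

\section{On the tightness of the bound for products}\label{sec:lower}

\subsection{Signs and rare events}

An \emph{$m$-witness} consists of independent, finitely supported $X_1,\dots,X_n\in\F$ with $|X_i|\le1$, together with a function $g(X)\in[-1,1]$ that is orthogonal to every function of fewer than $m$ coordinates. Its \emph{variance} is $\sum_i\Var[X_i]$, and its \emph{value} is $|\E[g\prod_iX_i]|$.

For $m\ge2$, reweighting by the density $1+g$ gives an $(m-1)$-wise independent distribution with the same marginals. Its error equals the value of the witness. Witnesses on disjoint coordinates can be combined by multiplying their functions $g$. The parameters $m$ and the variances then add, and the values multiply.

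A uniform variable $X\in\{\pm a\}$ with $g=X/a$ is a $1$-witness of variance $a^2$ and value $a$. Combining $k+2$ of these with $a^2=k/(k+2)$ proves the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:witness}
There is an absolute constant $m_*$ such that the following holds. Let $\rho\ge\sqrt e$, $j\in\{0,1\}$, $\kappa_j=\rho\Lambda_j'(\rho)$ and $m\ge m_*$. Then there is an $m$-witness of variance at most $m/\kappa_j$ and value at least $\frac1m\rho^{-m}e^{m\Lambda_j/\kappa_j}$.
\end{lemma}

\begin{proof}
For $j=0$, combine $m$ signs with $a=\sqrt e/\rho$.

For $j=1$, choose $z\in\F$ as in the table, and put $N=\rho|z+s^2|$ and $b=N-2\re(z+s^2)/N$.
\[
\begin{array}{c|c|c|c}
\F&z&N&b\\\hline
\R&z=-2s(1+s)&2+s&2+3s\\
\C&|1+z|=1,\quad|z|^2=2s^2(1+\gamma)/\gamma&1+\gamma&\gamma-1+2/\gamma
\end{array}
\]
In both cases $|z|<2$, so such a $z$ exists and $|1+z|\le1$. A direct computation, which uses $\re z=-|z|^2/2$ in the complex case, gives the last two columns and
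\[
\Lambda_1=(N-1)/|z|^2,\qquad\kappa_1=b/|z|^2 .
\]
Let $\lambda=m/b$, let $n$ be large, and put $p=\lambda/n$. Let $X_i=1+z$ with probability $p$, and $X_i=1$ otherwise. The total variance is at most $\lambda|z|^2=m/\kappa_1$.

With $\epsilon=p/(1-p)$, define
\[
\psi(1+z,w)=1,\qquad\psi(1,w)=\frac{w-\epsilon}{1-\epsilon w}.
\]
Let $g$ be the coefficient of $w^{n-m}$ in $\prod_i\psi(X_i,w)$. It is real, and $|g|\le1$ because $|\psi|=1$ on the unit circle. We have $\E\psi(X_i,0)=0$. So if $G$ depends on fewer than $m$ coordinates, then $\E[G\prod_i\psi(X_i,w)]$ vanishes at $0$ to order greater than $n-m$. Hence $\E[Gg]=0$, and we have an $m$-witness.

Uniformly on $|w|=1$,
\[
w^{-1}\E[X_i\psi(X_i,w)]=1+p(z/w+w-1)+O(p^2).
\]
As $n\to\infty$, the expectation $\E[g\prod_iX_i]$ therefore tends to the coefficient of $\omega^m$ in $\exp(\lambda(z\omega+1/\omega-1))$.

To estimate this coefficient, let $\omega_0=N/(z+s^2)$. Then $|\omega_0|=\rho$, and
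\[
z\omega_0-1/\omega_0=b,\qquad z\omega_0+1/\omega_0=N+i\nu
\]
for a real $\nu$ with $|\nu|\le2$. Integrating over $\omega=\omega_0e^{it}$ shows that the coefficient has modulus
\[
\rho^{-m}e^{\lambda(N-1)}\ \Big|\frac1{2\pi}\int_{-\pi}^\pi\exp\Big(\lambda\big[(N+i\nu)(\cos t-1)+ib(\sin t-t)\big]\Big)\,dt\Big| .
\]
The parameters lie in the compact set $1\le N\le3$, $2\le b\le4$, $|\nu|\le2$. Substitute $t=t'/\sqrt\lambda$. By dominated convergence, the last factor is $(1+o(1))(2\pi\lambda|N+i\nu|)^{-1/2}$ as $m\to\infty$, uniformly in the parameters. This exceeds $2/m$ for $m\ge m_*$. Since $\lambda(N-1)=m\Lambda_1/\kappa_1$, a large enough $n$ gives the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $\sigma\ge1/k$]
Let $\rho$ attain $\cE_k(\sigma)$. Call $j$ \emph{active} if $\Lambda_j(\rho)=\Lambda(\rho)$. Comparing one-sided derivatives at the minimum shows that $k/\sigma^2$ is a convex combination of the active $\kappa_j$. This includes the endpoint $\rho=\sqrt e$, where $\kappa_0=1$ and minimality forces $\sigma^2=k$. So there are $v_0,v_1\ge0$, vanishing for inactive $j$, such that
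\[
v_0+v_1=(1-1/k)\sigma^2,\qquad\kappa_0v_0+\kappa_1v_1=k-1 .
\]
Let $m_j=\lfloor\kappa_jv_j\rfloor$ if this is at least $m_*$, and $m_j=0$ otherwise. Then $d=k+2-m_0-m_1$ is positive and $O(1)$.

Combine the witnesses of Lemma~\ref{lem:witness} for the nonzero $m_j$ with $d$ signs, each of variance $\sigma^2/(kd)$. The result is a $(k+2)$-witness of variance at most $\sigma^2$. The extra signs have value at least $k^{-O(1)}$, because $\sigma\ge1/k$. For active $j$ we have $\kappa_j\ge2\Lambda$, and hence also $\Lambda\sigma^2\le k/2$. Therefore $\sum_jm_j\Lambda/\kappa_j\ge\Lambda\sigma^2-O(1)$. The value of the combined witness is at least $k^{-O(1)}\rho^{-k}e^{\Lambda\sigma^2}$.
\end{proof}

\subsection{Very small variance}

For very small $\sigma$ we use a different example, which we obtain by linear programming duality.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $\sigma\le1/k$]
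Write $k=2r$. Let $n=\lceil4/\sigma^2\rceil\ge4k^2$ and $a=\sigma/\sqrt n$. Let each $X_i$ be uniform on $\{1,1-2a\}$, so that the total variance is $\sigma^2$. The product is $f(N)=(1-2a)^N$, where $N$ counts the coordinates different from $1$.

Any law on $\{0,\dots,n\}$ with the same first $k+1$ moments as $\mathrm{Bin}(n,1/2)$ is the law of $N$ under an exchangeable $(k+1)$-wise independent distribution. By duality, the largest possible increase in $\E f$ is
\[
\min_Q\ \E[Q(N)-f(N)],\qquad N\sim\mathrm{Bin}(n,1/2),
\]
where $Q$ ranges over polynomials of degree at most $k+1$ with $Q\ge f$ on $\{0,\dots,n\}$.

The minimum is attained at a vertex, where $Q$ agrees with $f$ at $k+2$ points $y_j\in\{0,\dots,n\}$. The remainder formula for interpolation gives
\[
Q(x)-f(x)=-\frac{f^{(k+2)}(\xi_x)}{(k+2)!}\prod_j(x-y_j),\qquad\xi_x\in[0,n].
\]
Since $a\le1/8$ and $an=O(1)$, we have $f^{(k+2)}\ge\Omega((2a)^{k+2})$ on $[0,n]$. In particular, $\prod_j(x-y_j)\le0$ on $\{0,\dots,n\}$. This forces $0$ and $n$ to be among the $y_j$, and the other points to form pairs of consecutive integers, as in \cite{Pre,PYY}. So for some monic polynomial $p$ of degree $r$,
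\[
-\prod_j(x-y_j)=x(n-x)\,p(x)\,p(x-1).
\]
The expectation of this at $x=N$ is $\frac{n(n-1)}4\E[p(N'+1)p(N')]$, where $N'\sim\mathrm{Bin}(n-2,1/2)$.

On $\{\pm1\}^{n-1}$, expand $p\big(\sum_i\frac{1+\epsilon_i}2\big)=\sum_{j\le r}\hat p_jS_j(\epsilon)$. The top coefficient is $\hat p_r=r!/2^r$. The quantity $\E[p(N'+1)p(N')]$ is the inner product of this function with its copy in which $\epsilon_1$ is negated. Therefore
\[
\E[p(N'+1)p(N')]=\sum_{j\le r}\hat p_j^2\left[\binom{n-2}j-\binom{n-2}{j-1}\right]\ge\Omega\Big(\frac{r!\,n^r}{4^r}\Big),
\]
because every term is nonnegative and $n\ge4k^2$. Altogether,
\[
\Delta_{k+1}(\sigma)\ge\Omega\Big(\frac{r!}{(2r+2)!}\,a^{2r+2}n^{r+2}\Big)\ge\Omega\Big(\frac{r!\,\sigma^{2r}}{(2r+2)!}\Big)\ge\Omega(k^{-2})\Big(\frac{e\sigma^2}{2k}\Big)^{k/2}.
\]
Fact~\ref{fact:E} completes the proof.
\end{proof}

\end{document}
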